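\documentclass[twoside]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf How many region crossing changes are needed to unknot a link?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm

\noindent{\small{\bf Abstract} Region crossing changes can unknot a link diagram exactly when the link is proper, and then $c/2+1$ of them suffice, where $c$ is the number of crossings. We prove that the constant $1/2$ is optimal. This holds for any fixed number of components, for minimal diagrams, and already for prime alternating knots. In the course of the proof we construct knot shadows which carry only $2^{o(c)}$ diagrams of the trivial knot.

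\vspace{1mm}
\noindent{\bf Keywords} region crossing change; region unknotting number; proper link; knot shadow

\noindent{\bf MR(2020) Subject Classification} 57K10}

\section{Introduction}

A \emph{region crossing change} switches every crossing on the boundary of one region of a link diagram. This move, proposed by K. Kishimoto, includes the $\sharp$-operation of H. Murakami [12] and the polygonal moves of H. Aida [1]. We say that a set of regions \emph{unknots} a diagram if the changes at these regions produce a diagram of a trivial link. No Reidemeister moves are allowed between the changes.

A. Shimizu [15] showed that every knot diagram can be unknotted in this way, and Z. Cheng and H. Gao [3] treated links of two components. The general case was settled by Cheng. A link $K_1\cup\cdots\cup K_n$ is called \emph{proper} if $\sum_{j\ne i}lk(K_i,K_j)$ is even for each $i$.

\begin{theorem}$^{[2]}$
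A connected link diagram is unknotted by some set of regions if and only if it represents a proper link.
\end{theorem}

This theorem does not say how many regions are needed. Let $u_R(D)$ be the least size of a set which unknots the diagram $D$. The \emph{region unknotting number} $u_R(L)$ of a non-split proper link $L$ is the minimum of $u_R(D)$ over the diagrams of $L$ with the least number $c(L)$ of crossings. Shimizu [15] proved that $u_R(K)\le c(K)/2+1$ for every knot $K$. The best general bound that we know is due to D. Chumpungam and Shimizu.

\begin{theorem}$^{[4]}$
Every knot $K$ satisfies $u_R(K)\le (c(K)+1)/2$.
\end{theorem}

The known examples are far from this bound. The torus knots of type $(2,4m\pm1)$ have $u_R=m$ [15], so for them $u_R/c$ tends to $1/4$. We have found no family with a larger limit in the literature. For two-bridge knots and for certain weaving knots, smaller upper bounds than Theorem 1.2 are given in [17] and [16].

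Our main result is the asymptotically sharp quantitative form of Theorem 1.1.

\begin{theorem}
Fix $n\ge1$ and $\varepsilon>0$.
\begin{enumerate}[\rm(1)]
\item A connected diagram of an $n$-component link with $c$ crossings is unknotted by at most $c/2+1$ regions if and only if the link is proper.
\item There are infinitely many prime alternating knots $K$ with $u_R(K)>(\frac12-\varepsilon)c(K)$.
\item For every sufficiently large $c$ there is a non-split alternating proper link $L$ with $n$ components such that $c(L)=c$ and $u_R(L)>(\frac12-\varepsilon)c$.
\end{enumerate}
Consequently the largest region unknotting number of a non-split proper $n$-component link with crossing number $c$ is $(\frac12+o(1))c$.
\end{theorem}

Part (1) is Theorem 1.1 combined with Shimizu's argument. The new parts are (2) and (3). They show in particular that Theorem 1.2 is asymptotically optimal.

For the lower bound we need shadows over which the trivial knot is very rare. Here a \emph{shadow} is a diagram without its over/under information. C. Medina, J. Ram\'{\i}rez-Alfons\'{\i}n and G. Salazar [9] proved that at least $2^{\sqrt[3]{c}}$ of the $2^c$ diagrams over any knot shadow with $c$ crossings are trivial. Our construction shows that their bound cannot be replaced by an exponential one.

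\begin{theorem}
For every $\varepsilon>0$ and every sufficiently large $c$, there is a knot shadow with $c$ crossings over which at most $2^{\varepsilon c}$ diagrams represent the trivial knot.
\end{theorem}

The paper is organized as follows. Section 2 reviews the upper bound and some facts on alternating diagrams. In Section 3 we show that if a long stack of tangles closes up to the trivial knot, then almost all of the tangles are braids. In Section 4 we construct a tangle shadow over which there are very few braids, and deduce Theorem 1.4. In Section 5 we add twists at random to the resulting alternating diagram and prove Theorem 1.3. Section 6 concerns the error term.

\section{Region crossing change and alternating diagrams}

All diagrams are connected and lie on $S^2$. A diagram with $c$ crossings has $c+2$ regions. Given a set $Z$ of regions, write $z(R)=1$ for $R\in Z$ and $z(R)=0$ otherwise. The changes at $Z$ switch a non-nugatory crossing exactly when the sum of $z$ over the four regions around it is odd.

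\begin{proposition}
If $D$ is a diagram of a proper link with $c$ crossings, then $u_R(D)\le c/2+1$.
\end{proposition}

\begin{proof}
We follow [15]. By Theorem 1.1 some set $Z$ unknots $D$. Color the regions in checkerboard fashion. Replacing the black part of $Z$ by its complement among the black regions affects only nugatory crossings, so the new set still unknots $D$. The same is true for white. We may therefore assume that $Z$ contains at most half of the regions of each color.
\end{proof}

A diagram is \emph{prime} if every circle meeting it transversally in two points has no crossing on one side. We use the following classical results.

\begin{theorem}
\begin{enumerate}[\rm(a)]
\item {\rm [7, 13, 18]} A reduced alternating diagram is minimal. Every minimal diagram of a non-split alternating link is a connected sum of reduced alternating diagrams.
\item {\rm [10]} A reduced alternating diagram represents a non-split link. This link is prime if the diagram is prime and has crossings.
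\item {\rm [11]} Any two reduced alternating diagrams of a prime link are related by flypes, up to homeomorphism of $S^2$.
\end{enumerate}
\end{theorem}

\begin{proposition}
Let $K$ be a prime alternating knot and $L'$ a non-split alternating proper link. Then $c(K\#L')=c(K)+c(L')$ and $u_R(K\#L')\ge u_R(K)$.
\end{proposition}

\begin{proof}
The first assertion follows from Theorem 2.2(a). Let $D$ be a minimal diagram of $K\#L'$. It is a connected sum of prime reduced alternating diagrams, each of which represents a prime link. By the uniqueness of prime decomposition [5], one of them, say $D_0$, is a minimal diagram of $K$.

The diagram $D$ is obtained by inserting one-string tangles in edges of $D_0$. Thus the regions of $D_0$ correspond to distinct regions of $D$, and the incidences with the crossings of $D_0$ are preserved. A connected summand of a trivial link is trivial. Hence any set which unknots $D$ restricts to a set which unknots $D_0$.
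\end{proof}

\section{Tubes in the trivial knot}

Let $K\subset S^3$ be an oriented knot and let $\Delta$ be a disc. A \emph{tube with $k$ strands}, $k\ge1$, is a ball $\Delta\times[0,r]\subset S^3$ with two properties:
\begin{itemize}
\item $K$ misses the \emph{side} $\partial\Delta\times[0,r]$;
\item $K$ meets each \emph{level} $\Delta\times\{t\}$, $t=0,1,\dots,r$, transversally in $k$ points, always in the upward direction.
\end{itemize}
The balls $\Delta\times[t-1,t]$ are the \emph{cells} of the tube, and a union of consecutive cells is a \emph{block}. Each cell meets $K$ in $k$ arcs running from its bottom to its top. A cell is \emph{braided} if, together with these arcs, it is homeomorphic to $(\Delta,k\text{ points})\times[0,1]$ by a map respecting bottom, top and side.

A simple closed curve in a level which encloses $j$ points of $K$ has linking number $\pm j$ with $K$. Therefore
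\begin{equation}
\text{a simple closed curve in a level that bounds a disc in $S^3-K$ encloses no point of $K$.}
\end{equation}
In particular, circles of intersection between the levels and a disc in $S^3-K$ can be removed by the usual innermost disc surgery, without changing the boundary of the disc.

A \emph{wall} of a block is a properly embedded disc which misses $K$, has strands of $K$ on both sides, and is bounded by two vertical arcs in the side and one arc in each end level. By (3.1), a block with a wall has one which meets every level in a single arc. Such a wall cuts the block into two tubes with $k'$ and $k''$ strands, where $k'+k''=k$. If both halves of a cell are braided, then so is the cell.

The next argument is in the spirit of Lickorish's work on prime tangles [8].

\begin{proposition}
Suppose that a tube with $k\ge2$ strands is the union of four consecutive blocks $Y_1,Y_2,Y_3,Y_4$, none of which has a wall. Then $K$ is non-trivial.
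\end{proposition}

\begin{proof}
Put $V=Y_2\cup Y_3$ and $\Sigma=\partial V$. Let $V'$ be the other ball bounded by $\Sigma$. We can regard $V'$ as a tube as well. Its bottom is the top of $V$, its top is the bottom of $V$, and its side is the side of $V$. To obtain one intermediate level, take the union of the top and the side of $Y_4$, and slide its boundary a little along the side of $V$. A second one comes in the same way from the bottom and the side of $Y_1$. The first and last cells of $V'$ are then copies of $Y_4$ and $Y_1$. Thus each of $V,V'$ is a tube which begins with a block $Y^-$ and ends with another block $Y^+$, neither having a wall.

Suppose that $K$ is trivial. The group $\pi_1(\Sigma-K)$ is non-abelian, so it does not inject into $\pi_1(S^3-K)=\mathbb Z$. By the loop theorem, one of the two tubes contains a properly embedded disc $E$ which misses $K$ and whose boundary is essential in $\Sigma-K$. Isotope $E$ so that $\partial E$ meets the side in $2h$ vertical arcs, with $h$ minimal. By (3.1) we have $h\ge1$. By minimality, every arc of $\partial E$ in an end level has points of $K$ on both sides.

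Let $\Delta^-$ be the top of $Y^-$ and $\Delta^+$ the bottom of $Y^+$. These levels may coincide. After removing circles, $E$ meets each of them in $h$ arcs, which have one endpoint on each vertical arc of $\partial E$. An arc of $E\cap\Delta^-$ that is outermost in $E$ cuts off a disc $E_0$. The rest of $\partial E_0$ consists of two vertical segments and a single arc in an end level.

If this last arc lies in the bottom level, then $E_0$ is a wall of $Y^-$. If it lies in the top level, then $E_0$ meets $\Delta^+$ in exactly one arc, and $E_0\cap Y^+$ is a wall of $Y^+$. Both cases contradict the hypothesis.
\end{proof}

\begin{theorem}
If $K$ is trivial, then every tube with $k$ strands has fewer than $4^{k-1}$ cells that are not braided.
\end{theorem}

\begin{proof}
We use induction on $k$. For $k=1$, a cell that is not braided contains a knotted arc, and this cannot occur in the trivial knot.

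Let $k\ge2$. Cutting along a wall and applying the inductive hypothesis to both halves, we see that a block with a wall has at most
\[
(4^{k'-1}-1)+(4^{k''-1}-1)<4^{k-2}
\]
cells that are not braided. If the tube had $4^{k-1}$ such cells, we could divide it into four consecutive blocks with at least $4^{k-2}$ of them each. None of these blocks would have a wall, contrary to Proposition 3.1.
\end{proof}

\section{A shadow with few trivial diagrams}

Fix an odd integer $p\ge3$ and put
\[
m=p^2,\qquad M=p^3+1,\qquad k=m+M.
\]
We first draw a vertical braid shadow with $k$ strands, described from the top down. At the top, a \emph{ribbon} of $M$ parallel strands lies to the left of $m$ strands $a_1,\dots,a_m$, numbered from left to right. The ribbon passes across all the $a_i$ to the right. This forms a \emph{grid} $G_1$, whose $M$ \emph{rows} belong to the ribbon and whose $m$ \emph{columns} belong to the $a_i$. Next the $a_i$ make a \emph{half twist} $H_1$, in which any two of them cross once. Then the ribbon passes back to the left in a grid $G_2$, and so on. We obtain
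\[
G_1,H_1,G_2,H_2,\dots,H_{p-1},G_p,
\]
and the ribbon ends on the right.

Now bend the upper end of the ribbon to the left and lead it down to the bottom. Bend its lower end to the right and lead it up to the top. No crossings are added. Call the resulting tangle shadow $T$.

\begin{center}
\begin{tikzpicture}[scale=0.55]
\foreach \x in {-0.5,0,0.5} \draw (\x,0)--(\x,8);
\draw[fill=white] (-0.9,4.62) rectangle (0.9,5.38);
\draw[fill=white] (-0.9,2.62) rectangle (0.9,3.38);
\node at (0,5) {\scriptsize $H_1$};
\node at (0,3) {\scriptsize $H_2$};
\draw[line width=2.5pt,rounded corners=7pt] (-3.4,0)--(-3.4,7.4)--(-1.9,7.4)--(-1.9,6.4)--(1.9,5.7)--(1.9,4.3)--(-1.9,3.7)--(-1.9,2.3)--(1.9,1.6)--(1.9,0.6)--(3.4,0.6)--(3.4,8);
\node at (1.15,6.45) {\scriptsize $G_1$};
\node at (-1.4,4.35) {\scriptsize $G_2$};
\node at (1.35,2.25) {\scriptsize $G_3$};
\node at (0,-0.5) {\scriptsize $a_1,\dots,a_m$};
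\node at (-3.4,-0.5) {\scriptsize ribbon};
\end{tikzpicture}

{\small Figure 1: the shadow $T$ for $p=3$. The thick line stands for $M$ parallel strands.}
\end{center}

The shadow $T$ consists of $k$ arcs from bottom to top. It has
\[
N=pmM+(p-1)\binom m2=p^6+O(p^5)
\]
crossings, and $N\ge p^6$. The half twists were inserted to ensure the following property:
\begin{equation}
\text{in every grid, each ribbon strand meets $a_1,\dots,a_m$ in this order.}
\end{equation}

The arc of $T$ which starts at the $j$th bottom point ends at the $(j+m)$th top point, counted modulo $k$. Call $r$ \emph{admissible} if $r\equiv1\pmod k$ and $r\ge4^kN$. For such an $r$, stack $r$ copies of $T$ and close the stack as one closes a braid. Since $\gcd(m,k)=1$, the result is a knot shadow $S$.

We call the $rN$ crossings of $S$ its \emph{sites}. A \emph{pattern} is a function $e$ on the sites, with values in $\{\pm1,\pm3\}$ on the grids and in $\{\pm1\}$ on the half twists. It determines a knot $K(e)$: replace each site $x$ by the vertical twist $\sigma^{e(x)}$, where $\sigma$ generates the two-strand braid group and orientations are ignored. The copies of $T$ are the cells of a tube with $k$ strands for $K(e)$.

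Our aim is to count the patterns on $T$ that give a braided cell. Fix the values on the half twists. This fixes the braid $A=a_1\cup\cdots\cup a_m$. Let $b$ be one ribbon strand, and delete the other ribbon strands.

Choose a disc $\Delta'$ in the interior of $\Delta$ such that $\Delta'\times[0,1]$ contains $A$ and the descending part of $b$, while the two ascending parts of $b$ are vertical segments over points $q_0,q_1\in\partial\Delta'$. Make $A$ vertical by a level-preserving homeomorphism which is supported in $\Delta'\times[0,1]$ and depends only on $A$. Let $P$ be the complement in $\Delta'$ of small open discs around the $m$ points below $A$. Then $b$ rises over $q_0$, descends over a path $\gamma$ in $P$ from $q_0$ to $q_1$, and rises again over $q_1$.

\begin{lemma}
If the cell is braided, then $\gamma$ is homotopic in $P$, with fixed endpoints, to an embedded arc.
\end{lemma}

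\begin{proof}
We use a version of Turaev's self-intersection invariant [19]. Let $F\supset P$ be the complement in $\Delta$ of the same $m$ small discs. Consider an arc $\beta$ in $F\times[0,1]$ from bottom to top, whose projection $\bar\beta$ to $F$ is generic. Call a double point $\bar\beta(s)=\bar\beta(t)$, $s<t$, \emph{falling} if $\beta(s)$ is higher than $\beta(t)$. Its \emph{label} is the class of
\[
\bar\beta|_{[0,t]}\cdot(\bar\beta|_{[0,s]})^{-1}\quad\text{in }\pi_1(F,\bar\beta(0)).
\]
Let $W(\beta)$ be the set of non-trivial classes which label an odd number of falling double points.

Up to a change of base point, $W(\beta)$ is invariant under isotopies in which the endpoints slide in the bottom and the top. Indeed, the first Reidemeister move creates a double point with trivial label. The second creates two double points with the same label, of which both or neither are falling. The third changes nothing. Finally, a double point created by sliding an endpoint past a strand is not falling, since the initial point is lowest and the terminal point is highest.

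If the cell is braided, then some self-homeomorphism of $F\times[0,1]$ respecting bottom, top and sides takes a vertical arc to $b$. Such a homeomorphism is isotopic to a level-preserving one [20, Lemma 3.5]. So $b$ is isotopic to a monotonically rising arc, and $W(b)=\varnothing$.

On the other hand, a homotopy of $\gamma$ changes $b$ by an isotopy. We may thus take $\gamma$ to be geodesic for a hyperbolic metric on $P$ with strictly convex boundary. Tilt the two vertical parts of $b$ slightly outwards, and perturb any triple points. The double points of the projection of $b$ are then those of $\gamma$, and they are all falling.

Let $\tilde\gamma$ be a lift of $\gamma$ to the universal cover. A double point with label $g$ gives $\tilde\gamma(t)=g\tilde\gamma(s)$. Each lift is embedded, and two different lifts meet at most once. Hence the labels are non-trivial and pairwise distinct. Since $W(b)=\varnothing$, there are no double points.
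\end{proof}

Let $\Omega$ be a finite set and $\mathcal V\subset\Omega^m$. We say that $\mathcal V$ \emph{shatters} $I\subset\{1,\dots,m\}$ if there are elements $v_i\ne v_i'$ of $\Omega$, for $i\in I$, such that every member of $\prod_{i\in I}\{v_i,v_i'\}$ is the restriction of a member of $\mathcal V$. We need Natarajan's lemma.

\begin{lemma}$^{[14]}$
If $\mathcal V$ shatters no set with more than $d$ elements, then $|\mathcal V|\le(m|\Omega|^2)^d$.
\end{lemma}

\begin{proposition}
At most $2^{14p^5}$ patterns on $T$ give a braided cell.
\end{proposition}

\begin{proof}
Keep the values on the half twists fixed, and consider one ribbon strand $b$. Write the value of the pattern at the site of $G_t$ where $b$ meets $a_i$ as $2v_{ti}+1$. Put
\[
v_i=(v_{1i},\dots,v_{pi})\in\Omega=\{-2,-1,0,1\}^p.
\]
Let $\gamma_0$ be the path obtained when all $v_{ti}$ are zero. Inserting $\sigma^2$ at a site makes $b$ go once more around $a_i$, always in the same sense. By (4.1),
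\begin{equation}
[\gamma\gamma_0^{-1}]=\prod_{t=1}^p\ \mu_{t1}^{v_{t1}}\mu_{t2}^{v_{t2}}\cdots\mu_{tm}^{v_{tm}}\quad\text{in }\pi_1(P,q_0).
\end{equation}
Here $\mu_{ti}$ is a conjugate of the meridian $\mu_i$ of $a_i$, and it does not depend on $v_1,\dots,v_m$.

If the cell is braided, we may take $\gamma$ to be embedded by Lemma 4.1. It then divides the holes of $P$ between its left and right sides. There are $2^m$ possible divisions. Fix one, and let $\mathcal V\subset\Omega^m$ be the set of those $(v_1,\dots,v_m)$ for which $\gamma$ is homotopic to an embedded arc with this division.

Let $i<j$ be on the same side. After all the other holes are filled in, $\gamma$ is homotopic to the arc of $\partial\Delta'$ on the opposite side. So the image of (4.2) in the free group $\langle\mu_i,\mu_j\rangle$ is the same for all members of $\mathcal V$. Map this free group to the Heisenberg group, that is, to $\mathbb Z^3$ with the product
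\[
(x,y,w)(x',y',w')=(x+x',\,y+y',\,w+w'+xy'),
\]
by $\mu_i\mapsto(1,0,0)$ and $\mu_j\mapsto(0,1,0)$. Then $\mu_{ti}\mapsto(1,0,\lambda_t)$ and $\mu_{tj}\mapsto(0,1,\lambda_t')$ for some fixed integers $\lambda_t,\lambda_t'$. The third coordinate of the image of (4.2) is
\begin{equation}
B(v_i,v_j)+\sum_t\lambda_tv_{ti}+\sum_t\lambda'_tv_{tj},\qquad\text{where}\quad B(u,u')=\sum_{t\le t'}u_tu'_{t'}.
\end{equation}
Thus (4.3) is constant on $\mathcal V$.

Suppose that $\mathcal V$ shatters $I$, and put $d_i=v_i-v_i'\ne0$ for $i\in I$. Let $i<j$ in $I$ be on the same side. The alternating sum of (4.3) over the four choices at $i$ and $j$ gives $B(d_i,d_j)=0$. However,
\[
B(u,u)=\frac12\Big(\sum_tu_t\Big)^2+\frac12\sum_tu_t^2>0\qquad\text{for }u\ne0.
\]
So the matrix $(B(d_i,d_j))$, indexed by the elements of $I$ on one side, is triangular with non-zero diagonal. The corresponding vectors $d_i\in\mathbb R^p$ are therefore linearly independent, and $|I|\le2p$.

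By Lemma 4.2, $|\mathcal V|\le(16^pm)^{2p}$. Hence the number of possibilities for the values along $b$ is at most
\[
2^m(16^pm)^{2p}=2^{9p^2+4p\log_2p}\le2^{13p^2}.
\]
Multiply over the $M$ ribbon strands and over the choices on the half twists. The total is at most $2$ to the power
\[
13p^2(p^3+1)+(p-1)\binom m2\le14p^5. \qedhere
\]
\end{proof}

\begin{proposition}
Let $r$ be admissible, and let $\mathcal U$ be the set of patterns $e$ on $S$ for which $K(e)$ is trivial. Then $|\mathcal U|\le2^{15p^5r}$.
\end{proposition}

\begin{proof}
By Theorem 3.2, fewer than $4^{k-1}$ cells of such a pattern are not braided. There are at most $2^r$ choices for the set of these cells, and at most $4^N$ patterns on each of them. Proposition 4.3 applies to the others. Since $r\ge4^kN$,
\[
|\mathcal U|\le2^r\cdot4^{4^{k-1}N}\cdot2^{14p^5r}\le2^{15p^5r}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
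Choose $p$ with $15/p<\varepsilon/2$. Given a large $c$, take the largest admissible $r$ with $rN\le c$, and add $c-rN<kN$ kinks to $S$. By Proposition 4.4, the number of trivial diagrams over the new shadow is at most $2^{15c/p+kN}$. This is less than $2^{\varepsilon c}$ for large $c$.
\end{proof}

\section{The proof of the main theorem}

Let $\alpha$ be a pattern with values $\pm1$ which makes $S$ alternating. For a set $X$ of grid sites, let $D_X$ be the diagram given by the pattern equal to $3\alpha$ on $X$ and to $\alpha$ elsewhere. It is alternating, and each of its sites is a twist with one or three crossings. Let $K_X$ be the knot it represents. We first show that no other minimal diagram needs to be considered.

\begin{proposition}
The knot $K_X$ is prime and alternating, $c(K_X)=rN+2|X|$, and $u_R(K_X)=u_R(D_X)$.
\end{proposition}

\begin{proof}
Let $C$ be a circle which meets $D_X$ transversally in at most four points. We claim that on one side of $C$ all crossings belong to a single site, and that this side has no crossing if $C$ meets $D_X$ in only two points.

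In a grid every row meets every column, and $m,M>4$. So all rows and columns of the grid which miss $C$ lie on one side of $C$. Two successive grids of a cell are joined by $M$ disjoint arcs, each containing a row of both. The grid $G_p$ of one cell and the grid $G_1$ of the next are joined by $M-m>4$ such arcs. Hence this side is the same for all grids. Call the other side the \emph{inside}. It meets $D_X$ in at most two arcs, and neither contains a whole row or column.

Call the grids and half twists \emph{pieces}. In each piece, any two strands share at most one site, and every strand passes through at least two sites. An inside arc cannot run through a whole cell, so it meets each piece in at most one strand. It follows that every inside crossing is between the two inside arcs. This proves the claim for two points. It also follows that the inside crossings in any one piece belong to a single site. Therefore an inside arc contains no whole strand of a piece, and so it meets at most two pieces.

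Suppose that there are inside crossings at two sites $x$ and $y$. These lie in different pieces, and both inside arcs run directly from $x$ to $y$. Half twists are adjacent only to grids, and a row leaving a grid leads to another grid. So $x$ and $y$ are both grid sites. A column leaving a grid leads to another grid only when it passes to an adjacent cell. We may thus assume that $y$ is in the cell above $x$. Then both the row and the column through $x$ lead directly to the top of the cell. This is impossible, because the columns reach the top from $G_1$ and the rows reach it from $G_p$. The claim is proved.

By the claim $D_X$ is reduced and prime. Theorem 2.2 now shows that $K_X$ is prime, that $D_X$ is minimal, and that all minimal diagrams of $K_X$ arise from $D_X$ by flypes.

A flype divides $D_X$ into a crossing $x$ and two tangles $F$ and $F'$, each with four ends. Apply the claim to the boundaries of $F$ and $F'$. These two tangles cannot each lie in a single site, so $F\cup x$ or $F'\cup x$ is part of a single twist. Up to a homeomorphism of $S^2$, the flype then only slides $x$ along this twist, and the shadow is unchanged. An alternating diagram is determined by its shadow up to switching all crossings, which does not affect $u_R$. Hence every minimal diagram of $K_X$ has the same value of $u_R$.
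\end{proof}

We now choose $X$ at random. Adding a full twist at a site alters the parity of the number of crossings which must be switched there. A sparse set of such alterations has a large effect on the regions that must be used.

\begin{proposition}
Let $0<\delta<1/10$. If $p$ is sufficiently large, then for every admissible $r$ there is a set $X$ of grid sites such that
\[
|X|\le2\delta rN\qquad\text{and}\qquad u_R(D_X)\ge(\tfrac12-2\delta)rN.
\]
\end{proposition}

\begin{proof}
Choose an integer $s$, depending only on $\delta$, such that
\begin{equation}
s^{-4}\sum_{i,i',j,j'=1}^s(1-2\delta)^{|i-i'|\,|j-j'|}\le\delta^4.
\end{equation}
This is possible because the left side tends to $0$ as $s\to\infty$.

Each grid contains an $(m-1)\times(M-1)$ array of regions, bounded by its rows and columns. A \emph{patch} is an $s\times s$ block of consecutive regions in such an array. Choose
\[
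Q=rp\Big\lfloor\frac{m-1}s\Big\rfloor\Big\lfloor\frac{M-1}s\Big\rfloor
\]
disjoint patches. For large $p$ we have
\begin{equation}
Qs^2\ge(1-\delta)rN\ge\tfrac12rp^6.
\end{equation}
Denote the regions of a patch $\Pi$ by $R_{ij}$, $1\le i,j\le s$. Let $\rho(i,i',j,j')$ be the rectangle of $|i-i'|\,|j-j'|$ sites lying between the regions $R_{ij},R_{i'j},R_{ij'},R_{i'j'}$. These rectangles are disjoint for different patches.

Put each grid site in $X$ independently with probability $\delta$, and let $\xi$ be the indicator function of $X$. For a pattern $e$, define the integers $\eta_e(x)=(1-\alpha(x)e(x))/2$, and set
\[
\Phi_\Pi(e)=s^{-4}\sum_{i,i',j,j'}\ \prod_{x\in\rho(i,i',j,j')}(-1)^{\xi(x)+\eta_e(x)}.
\]
For fixed $e$, the $Q$ random variables $\Phi_\Pi(e)$ are independent and take values in $[-1,1]$. Since $(-1)^{\xi(x)}$ has mean $1-2\delta$, each of them has mean at most $\delta^4$ by (5.1). By Hoeffding's inequality [6], their average exceeds $2\delta^4$ with probability at most $\exp(-\delta^8Q/2)$.

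The set $\mathcal U$ of Proposition 4.4 does not depend on $X$. By (5.2),
\[
|\mathcal U|\exp(-\delta^8Q/2)\le\Big(2^{15p^5}\exp\big(-\delta^8p^6/(4s^2)\big)\Big)^r<\frac12
\]
for all admissible $r$, once $p$ is large enough. By Markov's inequality, $|X|>2\delta rN$ has probability at most $1/2$. We can therefore fix $X$ with $|X|\le2\delta rN$ and
\begin{equation}
\frac1Q\sum_\Pi\Phi_\Pi(e)\le2\delta^4\qquad\text{for every }e\in\mathcal U.
\end{equation}

Let $Z$ be any set of regions which unknots $D_X$. After the changes at $Z$, let $e(x)$ be the exponent sum of the twist at the site $x$. Then $e\in\mathcal U$. The site $x$ has $1+2\xi(x)$ crossings, all of which originally had exponent $\alpha(x)$. So exactly $\xi(x)+\eta_e(x)$ of them have been switched.

Each of the four regions around the site meets an odd number of its crossings, while each bigon inside the twist meets two. Hence $\xi(x)+\eta_e(x)$ is congruent modulo $2$ to the sum of $z$ over the four surrounding regions. In a patch $\Pi$, put $y_{ij}=(-1)^{z(R_{ij})}$. Summing the congruence over a rectangle of sites gives
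\[
y_{ij}\,y_{i'j}\,y_{ij'}\,y_{i'j'}=\prod_{x\in\rho(i,i',j,j')}(-1)^{\xi(x)+\eta_e(x)}.
\]
Let $\theta_\Pi=s^{-2}\sum_{i,j}y_{ij}$. Two applications of the Cauchy--Schwarz inequality yield
\[
\theta_\Pi^4\le\Big(s^{-2}\sum_{i,i'}s^{-1}\sum_jy_{ij}y_{i'j}\Big)^2\le s^{-2}\sum_{i,i'}\Big(s^{-1}\sum_jy_{ij}y_{i'j}\Big)^2=\Phi_\Pi(e).
\]
By (5.3), the average of $\theta_\Pi$ over the patches is at most $(2\delta^4)^{1/4}<2\delta$. The set $Z$ contains exactly $s^2(1-\theta_\Pi)/2$ regions of $\Pi$. Thus
\[
|Z|\ge(\tfrac12-\delta)Qs^2\ge(\tfrac12-2\delta)rN. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Part (1) follows from Theorem 1.1 and Proposition 2.1.

Choose $\delta<\min(\varepsilon/4,1/10)$, and fix $p$ as in Proposition 5.2. For each admissible $r$, Propositions 5.1 and 5.2 give a prime alternating knot $K_r$ with
\[
rN\le c(K_r)\le(1+4\delta)rN,\qquad u_R(K_r)\ge(\tfrac12-2\delta)rN.
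\]
Since $(\frac12-4\delta)(1+4\delta)\le\frac12-2\delta$, we obtain $u_R(K_r)\ge(\frac12-4\delta)c(K_r)$. This proves (2).

For (3), let $c$ be large and take the largest admissible $r$ with $(1+4\delta)rN\le c-4n$. Then $rN\ge c/(1+4\delta)-O(1)$, where the constant does not depend on $c$. Let $J$ be a twist knot with crossing number $c-c(K_r)-4(n-1)$, which is at least $4$. Let $L$ be a connected sum of $K_r$, $J$ and $n-1$ copies of the $(2,4)$-torus link. This link is non-split and alternating and has $n$ components. It is proper because all its linking numbers are even. By Proposition 2.3, $c(L)=c$ and
\[
u_R(L)\ge u_R(K_r)\ge(\tfrac12-4\delta)c-O(1).
\]
For large $c$ this exceeds $(\frac12-\varepsilon)c$.
\end{proof}

\section{The error term}

The deficit $o(c)$ which our proof gives is not much smaller than $c$, mainly because the bound in Theorem 3.2 is exponential. If we allow the number of components to grow and do not ask for minimal diagrams, an explicit example comes much closer to Proposition 2.1.

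\begin{proposition}
For every $\ell\ge2$ there is a diagram $D$ of a proper link with $2\ell$ components and $c=2\ell^2$ crossings such that
\[
u_R(D)=(\ell-1)^2=\frac c2-\sqrt{2c}+1.
\]
\end{proposition}

\begin{proof}
Draw $\ell$ circles about $(-1,0)$ and $\ell$ circles about $(1,0)$, all with radii strictly between $1$ and $2$. Each left circle crosses each right circle once above the horizontal axis and once below it. For $0\le i,j\le\ell$, let $R^+_{ij}$ be the region which meets the upper half-plane and lies outside exactly $i$ left circles and exactly $j$ right circles. Let $R^-_{ij}$ be its mirror image in the axis. These two regions coincide precisely when $i$ or $j$ is $0$ or $\ell$.

Let $D_0$ be the trivial diagram in which the left circles lie over the right ones. Let $D$ be obtained from $D_0$ by the changes at $Z_0=\{R^+_{ij}:0<i,j<\ell\}$. Then $Z_0$ unknots $D$, so the link is proper and $u_R(D)\le(\ell-1)^2$.

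Suppose that $Z$ unknots $D$, and let $z'$ be the indicator function of the symmetric difference of $Z$ and $Z_0$. Applied to $D_0$, this set leaves all linking numbers zero. So it switches both or neither of the two crossings between any left circle and any right circle. With $w_{ij}=z'(R^+_{ij})+z'(R^-_{ij})$, this says that
\[
w_{ij}+w_{i-1,j}+w_{i,j-1}+w_{i-1,j-1}\equiv0\pmod2\qquad(1\le i,j\le\ell).
\]
Since $w_{i0}$ and $w_{0j}$ are even, every $w_{ij}$ is even. Hence $Z$ contains exactly one of $R^+_{ij}$ and $R^-_{ij}$ whenever $0<i,j<\ell$, and $|Z|\ge(\ell-1)^2$.
\end{proof}

We have not determined the second-order term, either for knots or for links. In particular we do not know whether there is a constant $\kappa>0$ such that $u_R(D)\le c/2-\kappa\sqrt c$ for every diagram of a proper link with sufficiently many crossings. By Proposition 6.1, such a bound would be optimal up to the value of $\kappa$.

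\vskip0.2in
\noindent{\bf References}

{\footnotesize
\begin{enumerate}[{[}1{]}]
\item H. Aida, {\it Unknotting operations of polygonal type}. Tokyo J. Math. 15, 111--121, 1992
\item Z. Cheng, {\it When is region crossing change an unknotting operation?} Math. Proc. Cambridge Philos. Soc. 155, 257--269, 2013; arXiv:1201.1735
\item Z. Cheng, H. Gao, {\it On region crossing change and incidence matrix}. Sci. China Math. 55, 1487--1495, 2012
\item D. Chumpungam, A. Shimizu, {\it Boolean algebra on region crossing change and an inequality of the region unknotting number}. arXiv:2309.10590, 2023
\item Y. Hashizume, {\it On the uniqueness of the decomposition of a link}. Osaka Math. J. 10, 283--300, 1958
\item W. Hoeffding, {\it Probability inequalities for sums of bounded random variables}. J. Amer. Statist. Assoc. 58, 13--30, 1963
\item L. H. Kauffman, {\it State models and the Jones polynomial}. Topology 26, 395--407, 1987
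\item W. B. R. Lickorish, {\it Prime knots and tangles}. Trans. Amer. Math. Soc. 267, 321--332, 1981
\item C. Medina, J. L. Ram\'{\i}rez-Alfons\'{\i}n, G. Salazar, {\it On the number of unknot diagrams}. SIAM J. Discrete Math. 33, 306--326, 2019; arXiv:1710.06470
\item W. Menasco, {\it Closed incompressible surfaces in alternating knot and link complements}. Topology 23, 37--44, 1984
\item W. Menasco, M. Thistlethwaite, {\it The classification of alternating links}. Ann. of Math. 138, 113--171, 1993
\item H. Murakami, {\it Some metrics on classical knots}. Math. Ann. 270, 35--45, 1985
\item K. Murasugi, {\it Jones polynomials and classical conjectures in knot theory}. Topology 26, 187--194, 1987
\item B. K. Natarajan, {\it On learning sets and functions}. Machine Learning 4, 67--97, 1989
\item A. Shimizu, {\it Region crossing change is an unknotting operation}. J. Math. Soc. Japan 66, 693--708, 2014; arXiv:1011.6304
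\item A. Shimizu, A. Gill, S. Joshi, {\it A note on the unknotting number and the region unknotting number of weaving knots}. arXiv:2408.14938, 2024
\item V. Siwach, M. Prabhakar, {\it Region unknotting number of 2-bridge knots}. J. Knot Theory Ramifications 24, 1550053, 2015; arXiv:1407.2688
\item M. Thistlethwaite, {\it A spanning tree expansion of the Jones polynomial}. Topology 26, 297--309, 1987
\item V. G. Turaev, {\it Intersections of loops in two-dimensional manifolds}. Mat. Sb. 106, 566--588, 1978
\item F. Waldhausen, {\it On irreducible 3-manifolds which are sufficiently large}. Ann. of Math. 87, 56--88, 1968
\end{enumerate}}

\end{document}
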